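# Tails of the Total Area of Loops and Cluster Boundaries

Claude

*Autonomous unpublished manuscript*

We determine how the total area enclosed by the loops of a critical two-dimensional loop gas fluctuates about its logarithmically divergent mean. For the nested conformal loop ensemble with $8/3<\kappa<8$, we prove that an excess $t$ has probability $\exp[-(\pi/\kappa T+o(1))t^2]$, where $T$ is the torsional rigidity of the region. We also find the shape of the configurations responsible. This disproves the exponential tail predicted by Cardy, and the determinant formula behind it. A deficit $t$ is doubly exponentially unlikely, with a rate which we compute for $\kappa\le4$ and for percolation.

## Introduction.

Take a critical percolation or Ising configuration in a region of size $L$, and put one coat of paint inside every cluster boundary. The boundaries lie within one another, so some sites receive many coats. How much paint is needed, and how likely is it that we need much more, or much less, than usual?

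This question is the subject of the first half of Cardy's paper [1]. He argued that the total area has a mean proportional to $L^2\ln L$ and fluctuations of order $L^2$. He also gave its generating function as a ratio of Gaussian determinants, and deduced an exponential upper tail governed by the lowest Dirichlet eigenvalue of the region. We shall show that the tail is in fact Gaussian, and that a different geometrical quantity governs it. We do not consider the second topic of [1], the radius of gyration.

The loops of the $O(n)$ model with $n=-2\cos\pi g$ are expected to converge to the nested conformal loop ensemble $\mathrm{CLE}_\kappa$ [2,3], with $\kappa=4/g$. This is proved for site percolation on the triangular lattice ($\kappa=6$) [4] and for the critical Ising model ($\kappa=3$) [5]. We work with $\mathrm{CLE}_\kappa$, $8/3<\kappa<8$, in a bounded simply connected region $D$ of area $|D|$. Let the depth $h_\delta(z)$ be the number of loops of diameter greater than $\delta$ which surround $z$. The total area of these loops is $A_\delta=\int h_\delta\,d^2z$. For bounded measurable $f$ we shall see that the limit
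$$
X(f)=\lim_{\delta\to0}\int_D f(z)\big(h_\delta(z)-\langle h_\delta(z)\rangle\big)\,d^2z \tag{1}
$$
exists in mean square. The fluctuation of the total area is $X=X(1)$.

The mean is well understood: $\langle A_\delta\rangle\sim\nu|D|\ln(1/\delta)$, where $\nu$ was calculated by Cardy and Ziff [6], and rigorously by Schramm, Sheffield and Wilson [7]. Miller, Watson and Wilson constructed the field $X(f)$, which they call the nesting field [8], and found the large deviations of the depth at a single point [9]. Convergence to this field has since been proved for double dimers [10], and two-point functions in the disc have been studied by conformal field theory [11]. It is also known that the free-field assumption in [1] fails for $n\ne2$ [6,12]. As far as we know, none of this work gives either tail of $X$.

Let $G$ be the Dirichlet Green function of $-\nabla^2$ in $D$, and put
$$
\mathcal E(f)=\iint f(z)G(z,z')f(z')\,d^2z\,d^2z',\qquad \tau(z)=\int G(z,z')\,d^2z',\qquad T=\int\tau\,d^2z=\mathcal E(1).
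$$
Thus $\tau$ is the torsion function and $T$ the torsional rigidity. Our main result is that, for every bounded $f\ge0$ and every $\beta<(3\kappa-8)/8\kappa$,
$$
\ln\big\langle e^{\lambda X(f)}\big\rangle=\frac{\kappa}{4\pi}\,\mathcal E(f)\,\lambda^2+O(\lambda^{2-\beta})\qquad(\lambda\to+\infty). \tag{2}
$$
It follows that, as $t\to\infty$,
$$
\ln P(X>t)\sim-\frac{\pi t^2}{\kappa T}. \tag{3}
$$
The extra loops are arranged in the shape of $\tau$. Conditionally on $X>t$, for every bounded $\varphi$,
$$
\frac{X(\varphi)}t\longrightarrow\frac1T\int\varphi\,\tau\,d^2z\quad\text{in probability.} \tag{4}
$$
The other tail is much thinner:
$$
0<\liminf_{t\to\infty}\frac1t\ln\ln\frac1{P(X<-t)}\le\limsup_{t\to\infty}\frac1t\ln\ln\frac1{P(X<-t)}\le\frac2{\nu|D|}. \tag{5}
$$
Both limits equal $2/\nu|D|$ when $\kappa\le4$. They do so also when $\kappa=6$ and $D$ is a piecewise smooth Jordan region, and in that case we prove that $X$ is the limit in law of the centred total area on the lattice.

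The determinant of [1] diverges at a finite $\lambda$, so (2) rules it out even for $n=2$. The reason is as follows. Applied to many randomly oriented loops, the Wilson loop formula used there gives the integral of the *square* of the signed depth. This has the same mean as the total area, but not the same fluctuations: a stack of $k$ loops contributes $k$ to the area, and up to $k^2$ to the square.

The constant in (3) can be guessed by minimising the Coulomb gas action $(g/4\pi)\int(\partial\phi)^2$, with $\phi=\pi h$, at fixed $\int h$. The proof makes no use of this heuristic. It combines the diffusion of [7] with Hadamard's variational formula, an idea taken from the couplings of SLE with the free field [13]. Below, $C$ and $c$ are positive constants depending only on $\kappa$, $D$ and $f$, and $[Y]$ is the total quadratic variation of a martingale $Y$.

## Exploring the loops.

We use the construction of the loops by branching $\mathrm{SLE}_\kappa(\kappa-6)$ [2,3,7], in its symmetric version when $\kappa\le4$. The facts we need are these.

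Each point $z$ has a branch, which is a radial Loewner chain aimed at $z$. Two branches agree until they separate their targets, and are conditionally independent afterwards. The tip and the force point of a branch bound the inner side of the loop being traced. Let $\theta(z)$ be $2\pi$ times the harmonic measure of this arc from $z$, and let $\ell(z)$ be the decrease in the logarithm of the conformal radius at $z$. Then $\theta$ starts from $0$, is instantaneously reflected there, and otherwise obeys
$$
d\theta=\tfrac12(\kappa-4)\cot(\theta/2)\,d\ell+\sqrt\kappa\,dW,
$$
with $W$ a standard Brownian motion in the time $\ell$. When $\theta$ reaches $2\pi$, the next loop around $z$ has been found. The component of its complement containing $z$ holds an independent nested $\mathrm{CLE}_\kappa$, and the construction starts again from $\theta=0$.

We need all the branches on one time axis. List a countable dense set of targets so that each occurs infinitely often. During $k-1\le s\le k$, continue the branch aimed at the $k$th target for one unit of its own time $\ell$. At time $s$, let $r_s(z)$ and $G_s$ be the conformal radius and Green function of the unexplored component containing $z$. Let $N_s(z)$ be the number of loops found around $z$, and $\ell_s(z)=\ln(r_0(z)/r_s(z))$.

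Let $p_s(z)\ge0$ be the Poisson kernel of the component being explored, with its pole at the tip. It is normalised to $1$ at the current target, and set to zero in the other components. Loewner's equation gives Hadamard's formulas
$$
d\ell(z)=p(z)^2ds,\qquad -2\pi\,dG_s(z,z')=p(z)p(z')\,ds .
$$
Moving the tip changes $\theta(z)$ at the rate $p(z)$. The noise $dW$ for the point $z$ is therefore $p(z)\,dB$, where **the same** Brownian motion $B$ serves for every $z$.

Since the targets are dense, $r_s(z)\to0$. Koebe's growth theorem gives $2\pi G_s(z,z')\le(r_s(z)/|z-z'|)^{1/2}$, so $G_s\to0$ as well. Integrating Hadamard's formula, we find that for every realisation
$$
\int_0^\infty\Big(\int fp\,d^2z\Big)^2ds=2\pi\,\mathcal E(f). \tag{6}
$$

Small scales contribute little to this:
$$
\int_0^\infty\Big(\int_{r_s(z)\le\delta}p\,d^2z\Big)^2ds\le C\delta^2. \tag{7}
$$
To see why, let $\sigma^\delta(z)$ be the first time at which $r_s(z)\le\delta$. Expand the square and order the two points so that $\sigma^\delta(z')\le\sigma^\delta(z)$. The left side is then at most
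$$
4\pi\int d^2z\int_{r_\sigma(z')\le\delta}G_\sigma(z,z')\,d^2z',\qquad \sigma=\sigma^\delta(z).
$$
The inner integral is bounded by the mean time which a Brownian particle spends within distance $\delta$ of the boundary of a simply connected region before leaving it. From any such point it leaves within time $\delta^2$ with probability at least $c$. This mean time is therefore at most $C\delta^2$, which proves (7).

*A martingale for the depth.*

Put $a=2-8/\kappa$ and $m(\theta)=\sin^a(\theta/2)$. Since $-1<a<1$, both $m$ and $1/m$ are integrable. The generator of $\theta$ is $\mathcal Lw=(\kappa/2m)(mw')'$. If $\int|F|m<\infty$, a solution of $\mathcal Lw=F$ is
$$
w(\theta)=\frac2\kappa\int_0^\theta\frac{dy}{m(y)}\int_0^yF(y')m(y')\,dy', \tag{8}
$$
and for this solution
$$
d\big(w(\theta)+w(2\pi)N\big)=\sqrt\kappa\,w'(\theta)\,p\,dB+F(\theta)\,d\ell. \tag{9}
$$
Indeed, in the coordinate $\int_0^\theta dy/m$ the process is a local martingale reflected at $0$. The derivative of $w$ in that coordinate is $mw'$, which is absolutely continuous and vanishes at $0$. So the Itô–Tanaka formula applies with no boundary term, as in [7]. The jump of $w(\theta)$ at each restart is cancelled by that of $N$. Note that every smooth $w$ with $w(0)=0$, and with $w'=0$ near both ends, is of the form (8).

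Let $u$ be the solution (8) with $F$ equal to a constant $\nu$, chosen so that $u(2\pi)=1$. Then $0\le u\le1$ and $0\le u'\le C/m$, and
$$
M(z)=N(z)+u(\theta(z))-\nu\ell(z)\qquad\text{satisfies}\qquad dM=\sqrt\kappa\,u'(\theta)\,p\,dB .
$$

Consider a stretch of time, starting at a stopping time, in which $\ell(z)$ grows by at most $1$. Since $M$ is a local martingale, the conditional mean increase of $N$ is at most $1+\nu$. For $F\ge0$ the function (8) is increasing, with $w(2\pi)\le C\int Fm$. Localising (9) therefore gives, over such a stretch,
$$
\Big\langle\int F(\theta)\,d\ell\ \Big|\ \text{past}\Big\rangle\le C\int_0^{2\pi}Fm\,d\theta. \tag{10}
$$
As $\int u'^2m<\infty$, it follows that $M$ is square integrable over bounded ranges of $\ell$.

## Area of loops.

A superscript $\delta$ will denote the value at the time $\sigma^\delta(z)$. Thus $N^\delta(z)$ counts the loops around $z$ of conformal radius at least $\delta$. We write $S=\ln(1/\delta)$ and take $\delta$ small, so that $\ell^\delta(z)\le S+C$. Define
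$$
X_\delta(f)=\int fM^\delta\,d^2z=\sqrt\kappa\int_0^\infty\Big(\int_{r_s(z)>\delta}f\,u'(\theta)\,p\,d^2z\Big)dB,
$$
where the stochastic Fubini theorem is justified by (10). We first show that this converges rapidly in the norm $\|Z\|=\inf\{x>0:\langle e^{|Z|/x}\rangle\le2\}$.

In the difference $X_{\delta/e}(f)-X_\delta(f)$, split $u'$ into $\min(u',K)$ and a remainder $\psi$, with $K=\delta^{-1/2}$. By (7), the first part gives a martingale with quadratic variation at most $CK^2\delta^2$. Its norm is thus at most $C\delta^{1/2}$.

The second part is $\int fZ\,d^2z$, where $Z(z)=\sqrt\kappa\int\psi(\theta)p\,dB$ is taken over a stretch in which $\ell(z)$ grows by at most $1$. Fix $\eta>0$ with $(1+\eta)a<1$. Then
$$
\int\psi^2m\le K^{-\eta}\int u'^{\,2+\eta}m\le CK^{-\eta}.
$$
By (10), the part of $[Z]$ still to come at any stopping time has conditional mean at most $\alpha=CK^{-\eta}$. Khasminskii's lemma turns this into $\langle e^{[Z]/2\alpha}\rangle\le2$. Every continuous local martingale satisfies $\langle e^{\mu Z}\rangle\le\langle e^{2\mu^2[Z]}\rangle^{1/2}$, so $\|Z(z)\|\le CK^{-\eta/2}$. The same bound holds for $\int fZ$, by convexity.

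Summing over the scales $\delta e^{-j}$, we see that $X_\delta(f)$ has a limit, which we call $X(f)$. With $b=\min(1/2,\eta/4)$, the remainder $R_\delta=X(f)-X_\delta(f)$ obeys
$$
\big\langle\exp(|R_\delta|/C\delta^b)\big\rangle\le2. \tag{11}
$$
For $\kappa\le4$ the function $u'$ is bounded, and (7) gives directly
$$
\langle e^{\lambda R_\delta}\rangle\le e^{C\lambda^2\delta^2}\quad\text{for all real }\lambda. \tag{12}
$$

*Independence of the cut-off.*

We must check that this is the limit (1). We use three results of [8].

(a) The number of loops which surround $z$, and meet a given disc centred at $z$ without lying inside it, has a geometric tail. This is uniform in the disc and the region (Corollary 2.4).

(b) The ensemble can be coupled with a scale-invariant whole-plane ensemble as follows. With probability tending to $1$ as $\delta\to0$, the two agree inside the innermost loops surrounding the disc $|z'-z|<\delta$, up to a conformal map whose derivative tends to $1$ (Theorem A.1).

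(c) Only finitely many loops surround two given points (Theorem 1.3).

Write
$$
h_\delta=M^\delta+\nu\ell^\delta+\zeta_\delta,\qquad \zeta_\delta=h_\delta-N^\delta-u(\theta^\delta).
$$
A loop of conformal radius at least $\delta$ has diameter greater than $\delta$. So $h_\delta-N^\delta$ counts loops of diameter greater than $\delta$ and conformal radius less than $\delta$. Those with conformal radius below $\delta/2$ are covered by (a). The number of the others has a geometric tail, since the successive log conformal radii form a renewal process. Hence $\langle\zeta_\delta^4\rangle$ is bounded, uniformly in the point and the region.

Moreover $\langle\zeta_\delta(z)\rangle$ tends to a constant $\zeta$ which does not depend on the point or the region. For $u(\theta^\delta)$ this is the renewal theorem, the cycle length having a density and a finite mean [7]. For $h_\delta-N^\delta$ it follows from (b), because by scale invariance no whole-plane loop around $z$ has diameter or conformal radius exactly $\delta$.

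Now take $z\ne z'$. By (c), there is a first generation of loops which leaves them in different components. Given the exploration up to that generation, and for $\delta$ below both conformal radii, $\zeta_\delta(z)$ and $\zeta_\delta(z')$ are the same quantities for two independent ensembles. Therefore
$$
\langle(\zeta_\delta(z)-\zeta)(\zeta_\delta(z')-\zeta)\rangle\to0 .
$$
By dominated convergence, $\int f(\zeta_\delta-\langle\zeta_\delta\rangle)\to0$ in mean square. Since $\langle M^\delta\rangle=0$, this proves (1), and also
$$
\langle A_\delta\rangle=\nu\int\ell^\delta\,d^2z+O(1). \tag{13}
$$
The same argument applies to the cut-off used in [8], so $X(f)$ is the nesting field.

## Large areas.

If $u'$ were the constant $1/2\pi$, then (6) would make $X(f)$ exactly Gaussian, with variance
$$
V=\frac{\kappa}{2\pi}\,\mathcal E(f).
$$
It is not constant. However, we may replace $u$ by a nearly linear function, at the price of a drift whose effect is negligible on the scale $\lambda^2$.

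Let $f\ge0$ and $0<\epsilon\le1/2$. Choose a smooth $v$ with $v(0)=0$ and $v(2\pi)=1$, whose derivative is supported in $[\epsilon,2\pi-\epsilon]$ and satisfies
$$
0\le v'\le\frac{1+C\epsilon}{2\pi},\qquad v'\ge\frac1{2\pi}\ \text{ on }[2\epsilon,2\pi-2\epsilon],\qquad |v''|\le\frac C\epsilon .
$$
Then $|\mathcal Lv|\le C/\epsilon$. Put
$$
Y=\sqrt\kappa\int_0^\infty H\,dB,\qquad H_s=\int_{r_s(z)>\delta}f\,v'(\theta)\,p\,d^2z\ \ge0 .
$$
Applying (9) to $v$, and using (6) together with the positivity of $f$ and $p$, we obtain two deterministic bounds:
$$
|X_\delta(f)-Y|\le CS/\epsilon,\qquad [Y]\le(1+C\epsilon)V. \tag{14}
$$
For the rest of this section $\epsilon=\lambda^{-3/4}$ and $\delta=\lambda^{-3/b}$, so that $S=O(\ln\lambda)$.

Apply Hölder's inequality to $e^{\lambda X_\delta(f)}e^{\lambda R_\delta}$, with exponents $1+\epsilon$ and $1+1/\epsilon$. By (11) the second factor contributes at most $2$. By (14),
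$$
\ln\langle e^{\lambda X(f)}\rangle\le\tfrac12(1+C\epsilon)V\lambda^2+C\lambda S/\epsilon=\tfrac12V\lambda^2+O(\lambda^{7/4}\ln\lambda). \tag{15}
$$

*The matching lower bound.*

Let $Q$ be the probability measure with density $\exp(\lambda Y-\frac12\lambda^2[Y])$. Its relative entropy is $\frac12\lambda^2\langle[Y]\rangle_Q\le C\lambda^2$. The entropy inequality and (11) then give $\langle|R_\delta|\rangle_Q\le C\delta^b\lambda^2\le C/\lambda$. By Jensen's inequality and (14),
$$
\ln\langle e^{\lambda X(f)}\rangle\ge\big\langle\lambda(X(f)-Y)+\tfrac12\lambda^2[Y]\big\rangle_Q\ge\tfrac12\lambda^2\langle[Y]\rangle_Q-C\lambda S/\epsilon. \tag{16}
$$
We have to show that $[Y]$ is close to $V$ under $Q$.

Let $\Theta(z)$ be the amount of the time $\ell(z)$, before $\sigma^\delta(z)$, which $\theta(z)$ spends within $2\epsilon$ of $0$ or $2\pi$. We have
$$
\frac1{2\pi}\int fp\,d^2z\le H+J_1+J_2 .
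$$
Here $J_1$ is the contribution to the left side from points with $r_s\le\delta$. The term $J_2$ comes from the remaining points at which $\theta$ is within $2\epsilon$ of an end. In $L^2(ds)$, the norm of $J_1$ is at most $C\delta$ by (7). That of $J_2$ is at most $C\int\Theta^{1/2}d^2z$ by Minkowski's inequality. So (6) gives
$$
[Y]\ge V-C\delta-C\int\Theta^{1/2}\,d^2z. \tag{17}
$$

By Girsanov's theorem, under $Q$ the right side of (9) acquires the drift $\lambda\kappa\,w'(\theta)\,pH\,ds$. First take $w=v$. By the Cauchy–Schwarz inequality $\int^{\sigma^\delta}pH\,ds\le C\sqrt S$, and hence
$$
\langle N^\delta(z)\rangle_Q\le CS/\epsilon+C\lambda\sqrt S\le C\lambda S .
$$
Next, for any *increasing* $w$ the new drift is non-negative and may be dropped. If $F$ is bounded, localising (9) gives
$$
\Big\langle\int_0^{\sigma^\delta}F(\theta)\,d\ell\Big\rangle_Q\le w(2\pi)\big(1+\langle N^\delta\rangle_Q\big)\le C\lambda S\,w(2\pi). \tag{18}
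$$

For the upper end, let $F$ be the indicator of $[2\pi-2\epsilon,2\pi]$. Then $w(2\pi)\le C\epsilon^2$, so the mean time spent there is at most $CS\lambda^{-1/2}$.

For the lower end, put $\rho=\lambda^{-1/2}$ and
$$
F=1_{[0,2\epsilon]}-\gamma\,1_{[\rho,2\rho]},
$$
where $\gamma\le C(\epsilon/\rho)^{1+a}$ is chosen so that $\int Fm=0$. Then $w'$ is non-negative and vanishes beyond $2\rho$, and $w(2\pi)\le C\epsilon^{1+a}\rho^{1-a}$. By (18), the mean time spent in $[0,2\epsilon]$ is at most
$$
C\gamma S+C\lambda S\,\epsilon^{1+a}\rho^{1-a}\le CS\lambda^{-(1+a)/4}.
$$

Altogether $\langle\Theta(z)\rangle_Q\le CS\lambda^{-(1+a)/4}$, uniformly in $z$. Inserting this into (17) and (16),
$$
\ln\langle e^{\lambda X(f)}\rangle\ge\tfrac12V\lambda^2-C\lambda^{2-(1+a)/8}\ln\lambda .
$$
Since $(1+a)/8=(3\kappa-8)/8\kappa<1/4$, this and (15) prove (2).

*The tail and its shape.*

The passage to probabilities is the usual Gärtner–Ellis argument. Suppose $V>0$. Chebyshev's inequality with $\lambda=t/V$ gives $\ln P(X(f)>t)\le-t^2/2V+o(t^2)$.

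Conversely, under the measure weighted by $e^{\lambda X(f)}$, the ratio $X(f)/\lambda$ tends to $V$ in probability. This follows from (2) at parameters slightly above and below $\lambda$. Fix a small $x>0$ and take $\lambda=(1+x)t/V$. The weighted measure then concentrates on $t<X(f)<(1+2x)t$, so
$$
P(X(f)>t)\ge\tfrac12\,e^{-\lambda(1+2x)t}\langle e^{\lambda X(f)}\rangle .
$$
Letting $t\to\infty$ and then $x\to0$, we find
$$
\ln P(X(f)>t)\sim-\frac{\pi t^2}{\kappa\,\mathcal E(f)}. \tag{19}
$$
The case $f=1$ is (3).

Now let $\bar\varphi=T^{-1}\int\varphi\tau$, fix $y>0$, and take $x>0$ so small that $f=1+x\varphi\ge0$. If $X>t$ and $X(\varphi)>(\bar\varphi+y)t$, then $X(f)>(1+x\bar\varphi+xy)t$. Also $\mathcal E(f)=T(1+2x\bar\varphi)+x^2\mathcal E(\varphi)$. By (19), this event has probability at most
$$
\exp\Big[-\frac{\pi t^2}{\kappa T}\big(1+2xy+O(x^2)+o(1)\big)\Big].
$$
For small $x$ this is negligible compared with $P(X>t)$. The same holds for $-\varphi$, which proves (4).

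## Small areas.

Here $f=1$. Since $N$ and $u$ are non-negative,
$$
X_\delta\ge-\nu|D|S-C. \tag{20}
$$
Choose $\delta$ so that the right side equals $1-t$. Then $X<-t$ forces $R_\delta<-1$. By (11) this has probability at most $2\exp(-c\delta^{-b})$, which proves the first inequality in (5). For $\kappa\le4$, (12) improves the bound to $\exp(-c\delta^{-2})$, so the lower limit in (5) is at least $2/\nu|D|$.

For the last inequality in (5) we need a cheap way to suppress the loops larger than $\delta$. Define $Y$ as before, now with $\epsilon=1/2$ and $\delta$ arbitrarily small. Let $Q$ have density
$$
\exp(-\mu Y-\tfrac12\mu^2[Y]),\qquad \mu=S/\delta^2 .
$$
By (14) and (20), $Y\ge-CS$. As $\langle Y\rangle_Q=-\mu\langle[Y]\rangle_Q$, it follows that
$$
\langle[Y]\rangle_Q\le C\delta^2. \tag{21}
$$
The relative entropy of $Q$ is therefore at most $C\lambda$, where $\lambda=S^2/\delta^2$.

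Suppose that $z$ lies in the component being explored, with $r_s(z)>2\delta$ and $\theta(z)\in I=[2,2\pi-2]$. The functions $p$, $\theta$ and $2\pi-\theta$ are positive and harmonic in that component. Apply Harnack's inequality and Koebe's distortion theorem on the disc of radius $c\delta$ about $z$. Throughout this disc $r_s>\delta$, $\theta\in[1,2\pi-1]$ and $p\ge p(z)/2$. Hence $H\ge c\delta^2p(z)$.

On the other hand, $2\pi H$ is at least the integral of $p$ over all such $z$. Multiplying these two bounds and integrating over $s$,
$$
[Y]\ge c\delta^2\int\Theta_I(z)\,d^2z,
$$
where $\Theta_I(z)$ is the amount of the time $\ell(z)$ spent in $I$ before $\sigma^{2\delta}(z)$. By (21), $\int\langle\Theta_I\rangle_Q\,d^2z\le C$.

Apply (9) to a smooth function increasing from $0$ to $1$ whose derivative is supported in $I$. The extra drift is now non-positive, so $\langle N^{2\delta}(z)\rangle_Q\le C\langle\Theta_I(z)\rangle_Q$. Thus
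$$
\langle X_{2\delta}\rangle_Q\le C-\nu\int\ell^{2\delta}\,d^2z=-(1-o(1))\,\nu|D|S .
$$
The remainder $R_{2\delta}$ is a square-integrable stochastic integral with a non-negative integrand, and the density of $Q$ is square integrable. So Girsanov's theorem gives $\langle R_{2\delta}\rangle_Q\le0$. By Jensen's inequality, and since $\ln\lambda\sim2S$,
$$
\ln\langle e^{-\lambda X}\rangle\ge-\lambda\langle X\rangle_Q-C\lambda\ge(1-o(1))\,\tfrac12\nu|D|\,\lambda\ln\lambda. \tag{22}
$$

From (20) and (11), with cut-off $\lambda^{-2/b}$, we also have $\ln\langle e^{-2\lambda X}\rangle\le C\lambda\ln\lambda$. The Cauchy–Schwarz inequality gives
$$
\langle e^{-\lambda X}\rangle\le e^{\lambda t}+P(X<-t)^{1/2}\langle e^{-2\lambda X}\rangle^{1/2}.
$$
Take $t=(1-x)\frac12\nu|D|\ln\lambda$ with $0<x<1$. By (22) the left side exceeds $e^{\lambda t}+1$ for large $\lambda$. Hence $P(X<-t)\ge e^{-C\lambda\ln\lambda}$, and letting $x\to0$ completes the proof of (5).

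## Percolation hulls.

Let $D$ be a piecewise smooth Jordan region. Consider critical site percolation in $D$ on the triangular lattice of spacing $1/L$, with all boundary sites of one colour. Let $A^{(L)}$ be the total area of all the cluster boundaries.

Consider first the loops with diameter in $(\rho/2,\rho]$. Cover $D$ by $O(\rho^{-2})$ squares of side $\rho$, and let $\xi_i\ge0$ be the part of their total area lying in the $i$th square. It depends only on sites within $O(\rho)$ of that square. The standard crossing estimates [14] show that the number of such loops near a square has bounded moments, so $\langle\xi_i^2\rangle\le C\rho^4$. Any non-negative variable satisfies, for $\lambda\ge0$,
$$
\langle e^{-\lambda(\xi-\langle\xi\rangle)}\rangle\le e^{\lambda^2\langle\xi^2\rangle/2}.
$$

The squares fall into a bounded number of classes, within each of which the $\xi_i$ are independent. By Hölder's inequality, $\sum_i(\xi_i-\langle\xi_i\rangle)$ therefore has variance at most $C\rho^2$, and Laplace transform at most $e^{C\lambda^2\rho^2}$. Now sum over $\rho=2^{-j}\delta$, using Hölder's inequality with exponents $2^{j+1}$. For the centred area $R'$ of the loops of diameter at most $\delta$, and likewise for every partial sum, we get
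$$
\langle R'^2\rangle\le C\delta^2,\qquad\langle e^{-\lambda R'}\rangle\le e^{C\lambda^2\delta^2}\quad(\lambda\ge0), \tag{23}
$$
uniformly in $L$.

For all but countably many $\delta$, the loops of diameter greater than $\delta$ converge in law, loop by loop, to those of $\mathrm{CLE}_6$ [4]. The limiting curves have zero Lebesgue measure, so the enclosed areas converge. Their means also converge, since the number of these loops has bounded second moment. Combining this with (23) and (1),
$$
A^{(L)}-\langle A^{(L)}\rangle\longrightarrow X\quad\text{in law}.
$$
Thus (3) describes the lattice area, with the limit $L\to\infty$ taken first.

By Fatou's lemma, the second bound in (23) also holds for $X-(A_\delta-\langle A_\delta\rangle)$. By (13), $A_\delta-\langle A_\delta\rangle\ge-\nu|D|S-C$. These two facts play the parts of (12) and (20), and show that both limits in (5) equal $2/\nu|D|$ for $\kappa=6$. For the other values of $\kappa>4$ we expect the same constant, but have proved only (5).

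## Calculation of $\nu$ and $T$.

The condition $u(2\pi)=1$ and the symmetry $\theta\to2\pi-\theta$ give
$$
\frac1\nu=\frac1\kappa\int_0^{2\pi}m\,d\theta\int_0^{2\pi}\frac{d\theta}m=\frac{4\pi}{\kappa-4}\tan\Big(\pi-\frac{4\pi}\kappa\Big),
$$
with the value $\pi^2$ at $\kappa=4$. This agrees with [6,7].

By Saint-Venant's inequality $T\le|D|^2/8\pi$, so the disc has the heaviest upper tail among regions of a given area. For the unit disc, $\tau=(1-|z|^2)/4$ and $T=\pi/8$. An excess $t$ is therefore carried by a paraboloid of extra depth $(2t/\pi)(1-|z|^2)$, and has probability $\exp[-(8/\kappa+o(1))t^2]$.

For percolation hulls in the unit disc, $\nu=1/(2\sqrt3\,\pi)$, and
$$
\ln P(X>t)\sim-\tfrac43\,t^2,\qquad\ln\ln\frac1{P(X<-t)}\sim4\sqrt3\;t .
$$
For $\mathrm{CLE}_3$, the scaling limit of the critical Ising cluster boundaries, $\nu=1/(4\sqrt3\,\pi)$, and both coefficients are doubled:
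$$
\ln P(X>t)\sim-\tfrac83\,t^2,\qquad\ln\ln\frac1{P(X<-t)}\sim8\sqrt3\;t .
$$
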